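\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\dt{\partial_t}
\def\dx{\partial_x}
\def\ddt{\frac{d}{dt}}
\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\E{\mathcal{E}}
\def\V{\mathcal{V}}
\def\HH{\mathcal{H}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\la{\langle}
\def\ra{\rangle}
\def\hr{\hat\rho}
\def\tr{\tilde\rho}
\def\IG{\int_\Gamma}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}

\title[The high-friction limit on gas networks]{The high-friction limit for entropy solutions on gas networks: general data and a sharp estimate uniform in time}
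\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isentropic Euler equations with quadratic wall friction on a finite pipe network and their high-friction limit, a doubly nonlinear parabolic equation. Egger and Giesselmann justified this limit on bounded time intervals, assuming a uniformly bounded classical subsonic flow and a Lipschitz limit. For polytropic gases in horizontal pipes we remove these assumptions on the solutions. Entropy solutions with arbitrary finite-energy data, which may contain shocks and vacuum, converge strongly to the unique weak solution of the parabolic problem. Their relative energy $E$ with respect to any parabolic solution with compatible positive initial density in $W^{1,3/2}$ stays below $C(e^{-ct}E(0)+\eps^2)$ on the whole half-line $t>0$, and the order $\eps^2$ is optimal. The junctions are controlled by an entropy whose flux is equivalent to the relative energy on the entire state space.
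\end{abstract}

\maketitle

\section{Introduction}

In the scaling that describes the slow operation of a pipeline network $\Gamma$, the density $\rho$ and the velocity $w$ in each pipe satisfy
\begin{align}
\dt\rho+\dx m&=0,\qquad m=\rho w,\label{eq:1}\\
\eps^2\big(\dt m+\dx(\rho w^2)\big)+\dx p(\rho)&=-\gamma\rho|w|w;\label{eq:2}
\end{align}
see \cite{BGH,EG}. Here $p$ is the pressure and $\gamma>0$ the friction coefficient. The parameter $\eps$ is small, and the physical velocity is $u=\eps w$. In simulations one commonly sets $\eps=0$ and solves
\begin{align}\label{eq:par}
\dt\hr+\dx(\hr\hat w)=0,\qquad \dx p(\hr)=-\gamma\hr|\hat w|\hat w,
\end{align}
with conservation of mass and continuity of pressure at the junctions. We measure the error of this simplification by
\begin{align}\label{eq:E}
E(t)=\IG\eps^2\frac{\rho w^2}{2}+P(\rho)-P(\hr)-P'(\hr)(\rho-\hr),
\end{align}
where $P$ is the pressure potential.

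Egger and Giesselmann \cite{EG} proved an error bound $Ce^{Ct}\eps^2$. They suppose that $(\rho,w)$ is a classical subsonic solution with $\rho$, $1/\rho$ and $w$ bounded independently of $\eps$, and that $(\hr,\hat w)$ is Lipschitz continuous. These are hypotheses on the unknown solutions. The system \eqref{eq:1}--\eqref{eq:2} can form shocks, and \eqref{eq:par} is singular wherever the flow reverses. Moreover, the bound gives no information beyond times of order $\log(1/\eps)$.

\subsection*{Scope and summary of main results}

We justify \eqref{eq:par} under conditions on the data only.
\begin{itemize}
\item[(A1)] The gas is polytropic, $p(\rho)=\theta^2\rho^\kappa/\kappa$ with $1<\kappa\le3$ and $\theta=(\kappa-1)/2$, so that $P=p/(\kappa-1)$. The network is finite and connected and may contain cycles. The cross section and the friction coefficient are positive constants on each pipe.
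\item[(A2)] A density $\rho_\partial(t)$, or equivalently an enthalpy $P'(\rho_\partial(t))$, is given at one or more pipe ends, with $\rho_\partial\ge1/B$ and $\|\rho_\partial\|_{W^{2,\infty}(0,\infty)}\le B$.
\end{itemize}
The factor in $p$ is a normalisation. At the junctions we admit every coupling that conserves mass, produces no energy, and keeps pressure differences below a multiple of the dynamic pressures. This includes the coupling used in \cite{EG}. We prove the following.
\begin{itemize}
\item Entropy solutions with bounded initial energies and weakly convergent initial densities converge strongly, as $\eps\to0$, to the unique weak solution of \eqref{eq:par}. Vacuum is allowed, also in the limit (Theorem~\ref{thm:limit}).
\item If $\hr(0)\in W^{1,3/2}(\Gamma)$ is positive and matches the boundary data, then every entropy solution with $E(0)\le M$ and $\eps\le\eps_0(M)$ satisfies
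\[
E(t)+\int_t^{t+1}\!\!\IG\rho|w-\hat w|^3\le C_M\big(e^{-ct}E(0)+\eps^2\big)\qquad\text{for a.e. }t>0
\]
(Theorem~\ref{thm:main}). Here $M$ is arbitrary and $\rho_\partial$ need not vary slowly.
\item The order $\eps^2$ is optimal, even for the density alone and for identical, uniformly Lipschitz initial densities (Proposition~\ref{prop:sharp}).
\end{itemize}
We also show that entropy solutions in our sense exist globally for all finite-energy data. The conditional result of \cite{EG} allows more general pressure laws and pipe geometries than (A1), and we do not treat those.

\subsection*{Main tools}

For weak solutions, the relative energy inequality contains the kinetic energy \emph{at} the junctions, which the integral \eqref{eq:E} does not control. We construct an entropy whose relative \emph{flux} is equivalent to the relative energy density for all states. Its balance law, read as an evolution in $x$, yields the missing trace estimate.

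The Lipschitz hypothesis on $(\hr,\hat w)$ is replaced by regularity estimates for \eqref{eq:par} and a smoothing in time on a graded scale. To reach large times, we show that the high spatial frequencies carry only a small part of the error. The low frequencies are absorbed into a new solution of \eqref{eq:par}, which approaches $\hr$ exponentially fast.

\subsection*{Review of related work}

The relative energy method is due to Dafermos \cite{Daf} and DiPerna \cite{DiP}. Lattanzio and Tzavaras \cite{LT} applied it to the high-friction limit of entropy solutions, with linear friction, a smooth limit and no boundaries. Parabolic limits without rates were obtained by compensated compactness in \cite{MMS,MM,MR}. For quadratic friction on networks, the closest result is \cite{EG}, with a discrete counterpart in \cite{EGKP}. Coupling by enthalpy is studied in \cite{Rei}. Holle \cite{Hol} constructed large-data solutions on networks for kinetic couplings; see also \cite{HHW}.

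For the parabolic problem we refer to \cite{Rav,Bam,Otto} and, on metric graphs, to \cite{MT}. The first step of Lemma~\ref{lem:reg} follows \cite{EG2}, where exponential convergence to steady states is also shown. A chain rule on metric graphs, for linear diffusion, appears in \cite{EFMM}.

The use of an odd entropy to bound time integrals at a fixed position goes back to Lions, Perthame and Tadmor \cite{LPT}. Our Lemma~\ref{lem:Q} provides a flux that also vanishes at a given state of rest, as an error estimate requires. Lemma~\ref{lem:osc} localises the usual pressure estimate, cf.\ \cite[Lemma~3.3]{CP}. We further borrow boundary Young measures from \cite{Sze} and logarithmic test functions from \cite{Mos}.

\subsection*{Outline of the manuscript}

Section~\ref{sec:2} defines the solutions, and Section~\ref{sec:3} treats \eqref{eq:par}. The trace estimate of Section~\ref{sec:4} leads to stability on bounded time intervals in Section~\ref{sec:5}. Sections~\ref{sec:6} and~\ref{sec:7} contain the two main theorems. Entropy solutions are constructed in the appendix.

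\section{Notation and solution concepts}\label{sec:2}

\subsection{Network and coupling conditions}

Each edge $e\in\E$ is an interval $(0,\ell^e)$ with cross section $a^e$. The edges at a vertex $v\in\V$ form the set $\E(v)$, and $n^e(v)$ equals $1$ at the right end of $e$ and $-1$ at the left end. The data $\rho_\partial$ are given on a non-empty set $\V_\partial$ of vertices of degree one. The set $\V_0=\V\setminus\V_\partial$ consists of junctions and closed ends. We write
\[
\IG f=\sum_{e}a^e\int_0^{\ell^e}f^e\,dx,\qquad [f]_{\mathcal W}=\sum_{v\in\mathcal W}\sum_{e\in\E(v)}a^en^e(v)f^e(v),
\]
and $\|\cdot\|_q$ for the norm of $L^q(\Gamma)$. Functions in $W^{1,q}(\Gamma)$ are continuous across the vertices.

States are pairs $U=(\rho,u)$ with $u=\eps w$, and $\Pi=\rho u^2+p(\rho)$ is the momentum flux. For a fixed constant $K$, the coupling conditions are
\begin{align}
[m]_{\{v\}}=0,\qquad |p(\rho^e)-p(\rho^{e'})|&\le K\sum_{f\in\E(v)}\rho^f|u^f|^2, && v\in\V_0,\ e,e'\in\E(v),\label{eq:c1}\\
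|p(\rho^e)-p(\rho_\partial)|&\le K\rho^e|u^e|^2, && v\in\V_\partial,\ e\in\E(v).\label{eq:c2}
\end{align}
Constants $c,C>0$ may depend on the quantities in (A1) and on $K$ and $B$, but never on $\eps\in(0,1]$. Other dependencies are stated where they occur.

\subsection{Entropy solutions}

Let $\EE$ be the average over $S\in(-1,1)$ with density proportional to $(1-S^2)^{(1-\theta)/(2\theta)}$. The weak entropy pairs \cite{LPT} and the derivative $\sigma_\psi$ of $\eta_\psi$ with respect to $\rho u$ are
\[
\eta_\psi=\rho\,\EE\,\psi(\xi),\qquad q_\psi=\rho\,\EE\,(u+\theta\rho^\theta S)\psi(\xi),\qquad \sigma_\psi=\EE\,\psi'(\xi),\qquad \xi=u+\rho^\theta S.
\]
The choices $\psi=1,\xi,\xi^2/2$ give mass, momentum and energy. A convex $\psi$ gives an entropy that is convex in $(\rho,\rho u)$. We put $\HH=\IG\rho u^2/2+P(\rho)$ and $\D=\IG\gamma\rho|w|^3$, and $g(w)=|w|w$.

We do not assume strong traces. The trace at $v$ is a measurable family of probability measures $\nu^v_t$ on the tuples $(U^e)_{e\in\E(v)}$, and $\la\cdot\ra$ denotes the mean with respect to $\nu_t^v$. For $\varphi\in C^1_c([0,\infty)\times[0,\ell^e])$ we define $\M_\psi^e(\varphi)$ by
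\begin{align*}
\frac{\M^e_\psi(\varphi)}{a^e}={}&\int_0^\infty\!\!\int_0^{\ell^e}\eta_\psi\dt\varphi+\frac1\eps\big(q_\psi\dx\varphi-\gamma\rho g(w)\sigma_\psi\varphi\big)\,dx\,dt\\
&+\int_0^{\ell^e}\eta_\psi(U_0)\varphi(0)\,dx-\frac1\eps\int_0^\infty\la q_\psi\ra\varphi\Big|_0^{\ell^e}dt.
\end{align*}

\begin{definition}\label{def:ent}
Let $U_0$ have finite energy $\HH(0)$. An \emph{entropy solution} consists of a function $U$ with $\rho\ge0$, traces $\nu^v$, and a Radon measure $\mu\ge0$ on $[0,\infty)$. We require $\HH\in L^\infty(0,T)$ and $\D,\la\Pi^e\ra\in L^1(0,T)$ for all $T$, and the following.
\begin{itemize}
\item[(E1)] For a.e.\ $t$, the measure $\nu_t^v$ is concentrated on states satisfying \eqref{eq:c1} or \eqref{eq:c2}, respectively.
\item[(E2)] If $\psi''\in C_c(\RR)$, then $|\M_\psi^e(\varphi)|\le\|\psi''\|_\infty\int\|\varphi(t)\|_\infty\,d\mu(t)$. Moreover, $\M^e_\psi(\varphi)\ge0$ if $\psi''\ge0$ and $\varphi\ge0$.
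\item[(E3)] $\ddt\HH+\D+\mu\le-[\la m\ra P'(\rho_\partial)]_{\V_\partial}$ holds weakly on $[0,\infty)$, with initial value $\HH(0)$.
\end{itemize}
\end{definition}

For $\psi=1,\xi$, condition (E2) is the weak form of \eqref{eq:1}--\eqref{eq:2}. It extends by approximation to continuous $\varphi$ with derivatives in $L^1_tL^\infty_x$. By cutting off at Lebesgue points we may integrate (E2) and (E3) up to almost every time. We may also restart the solution at almost every time $s$, with datum $U(s)$.

\begin{remark}
Consider a bounded weak solution that satisfies the entropy inequalities for all convex $\psi$. Suppose it has strong traces obeying \eqref{eq:c1}--\eqref{eq:c2} and that the vertices produce no energy. Then it satisfies Definition~\ref{def:ent}, with $\mu$ the energy dissipated in shocks, because $\|\psi''\|_\infty\xi^2/2\pm\psi$ is convex. The coupling of \cite{EG} requires $h=u^2/2+P'(\rho)$ to be continuous on $\V_0$ and equal to $P'(\rho_\partial)$ on $\V_\partial$. For subsonic traces this implies the pressure bounds in \eqref{eq:c1}--\eqref{eq:c2}; see \eqref{eq:bern}.
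\end{remark}

The following existence result is proved in the appendix.

\begin{proposition}\label{prop:ex}
There is $K_0=K_0(\kappa)$ such that for $K\ge K_0$, every $\eps>0$ and every $U_0$ of finite energy, an entropy solution exists. It can be chosen so that the enthalpy coupling of \cite{EG} holds $\nu^v_t$-almost surely on the set where all traces are strictly subsonic.
\end{proposition}

\subsection{Weak solutions of the limit problem}

A \emph{weak solution} of \eqref{eq:par} is a pair $(\rho,w)$ with the following properties. The density $\rho\ge0$ is weakly continuous from $[0,\infty)$ to $L^\kappa(\Gamma)$, the dissipation $\D$ is integrable on bounded intervals, and
\begin{align}\label{eq:mass}
\ddt\IG\rho\phi=\IG m\,\dx\phi\qquad\text{for all }\phi\in W^{1,\infty}(\Gamma)\text{ vanishing on }\V_\partial.
\end{align}
For a.e.\ $t$ we have $p(\rho)\in W^{1,1}(\Gamma)$, $\dx p(\rho)=-\gamma\rho g(w)$, and $\rho=\rho_\partial$ on $\V_\partial$. It follows that $|\dx\rho^{\kappa-1/3}|^{3/2}\le C\rho|w|^3$.

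\subsection{Elementary inequalities}

Let $f(\rho|b)=f(\rho)-f(b)-f'(b)(\rho-b)$ and $\eta(U|b)=\rho u^2/2+P(\rho|b)$, so that $E=\IG\eta(U|\hr)$. The symbol $\simeq$ means equivalence up to constants. For $b,b'$ in a compact subset of $(0,\infty)$ and $\eta=\eta(U|b)$, we have
\begin{equation}\label{eq:el}
\begin{gathered}
P(\rho|b)\simeq\Psi(\rho-b)\le C\big(p(\rho)-p(b)\big)(\rho-b),\qquad \eta(U|b')\le C\big(\eta+|b-b'|^2\big),\\
\rho\le C\big(1+P(\rho|b)\big),\qquad |\rho-b|+\rho|u|\le C\big(\eta^{1/2}+\eta\big),
\end{gathered}
\end{equation}
with the convex function $\Psi(y)=(1+y^2)^{\kappa/2}-1$. Away from the state $(b,0)$ we have $\eta\simeq1+\Pi$. Taylor's formula therefore gives the following principle.
\begin{itemize}
\item[(T)] A function of $U$ that is $O(1+\Pi)$, is smooth near $(b,0)$, and vanishes there together with its gradient, is $O(\eta(U|b))$.
\end{itemize}

For the friction, let $d(y,z)=(g(y)-g(z))(y-z)$ and $V(y)=|y|^{1/2}y$. Then
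\[
d(y,z)\simeq(|z|+|y-z|)|y-z|^2\simeq|V(y)-V(z)|^2.
\]
Hence $d$ satisfies the triangle inequality, and Jensen's inequality in $y$, up to constants. For every $\alpha>0$,
\begin{equation}\label{eq:d}
\begin{gathered}
|g(y)-g(z)|\le C\big(|z|^{1/2}d(y,z)^{1/2}+d(y,z)^{2/3}\big),\\
|g(z)-g(z')|\,|y-z|\le\alpha\,d(y,z)+C_\alpha d(z,z').
\end{gathered}
\end{equation}
The second inequality is standard for the $p$-Laplacian. It follows by distinguishing whether or not $|z-z'|\le c\alpha|y-z|$.

Finally, a \emph{mesh of size $\delta$} divides each edge into cells with lengths between $\delta$ and $2\delta$. Its nodes $x_i$ have hat functions $\phi_i\in W^{1,\infty}(\Gamma)$, and we write $f_i=\IG f\phi_i/\IG\phi_i$.

\section{The parabolic problem}\label{sec:3}

\subsection{Regular solutions}

We call $\hr_0$ \emph{admissible with bound $B$} if $\hr_0\ge1/B$, $\|\hr_0\|_{W^{1,3/2}(\Gamma)}\le B$, and $\hr_0=\rho_\partial(0)$ on $\V_\partial$. With $F(\rho)=\int_0^\rho yp'(y)\,dy$, the friction law reads $F'(\hr)\dx\hr=-\gamma g(\hat m)$.

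For two solutions put $r=\rho-\hr$ and $j=m-\hat m$. Wherever both densities lie in a fixed compact subset of $(0,\infty)$, we have $\dx r=-\gamma(g(m)-g(\hat m))/F'(\rho)+O(\hat m^2|r|)$. Since $|\hat m|j^2\le Cd(m,\hat m)$, this gives
\begin{align}\label{eq:pt}
j\,\dx r\le-c\,d(m,\hat m)+C|\hat m|^3r^2,\qquad |\dx r|\le C|g(m)-g(\hat m)|+C\hat m^2|r|.
\end{align}

\begin{lemma}\label{lem:reg}
For every admissible $\hr_0$ there is a weak solution such that, with $t_*=\min(t,1)$,
\begin{gather}
c\le\hr\le C,\qquad \|\hat m(t)\|_3\le C,\qquad \int_t^{t+1}\|\dt\hr\|_2^2\le C,\label{eq:r1}\\
\|\dt\hr(t)\|_2\le Ct_*^{-1/2},\qquad \|\hat m(t)\|_\infty\le Ct_*^{-1/5},\qquad \int_t^{t+1}\|\dt V(\hat m)\|_2^2\le Ct_*^{-1},\label{eq:r2}\\
\int_t^{t+1}\|\dt\hr\|_{C(\Gamma)}\le C.\label{eq:r3}
\end{gather}
\end{lemma}

We call these solutions \emph{regular}.

\begin{proof}
\emph{Step 1.} We use the implicit Euler method with step $\tau$ and backward difference quotient $d_\tau$. The function $y^k=F(\rho^k)$ has boundary values $F(\rho_\partial(k\tau))$ and solves $d_\tau\rho^k+J'(y^k)=0$, where $J(y)=\frac23\IG\gamma^{-1/2}|\dx y|^{3/2}$. It is obtained by convex minimisation in $W^{1,3/2}(\Gamma)$, with $F$ extended as an odd function. Testing with truncations of $y^k$ shows that $\rho^k$ stays between the extreme values of the data.

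Let $l^k$ be affine on each edge, zero on $\V_0$ and equal to $y^k$ on $\V_\partial$. The test functions $d_\tau(y^k-l^k)$ and $y^k-l^k$ give, for $J^k=J(y^k)$,
\[
d_\tau J^k+c\|d_\tau\rho^k\|_2^2\le C\big(1+(J^k)^{1/3}\big),\qquad J^k\le C\big(1+\|d_\tau\rho^k\|_2\big).
\]
Hence $d_\tau J^k+J^k+c\|d_\tau\rho^k\|_2^2\le C$, which yields the discrete form of \eqref{eq:r1}. Along a subsequence $\tau\to0$, the densities converge locally uniformly, and the fluxes converge weakly in $L^2_tH^1_x$ on each edge. Minty's argument identifies the limit as a weak solution. From $\dx\hat m=-\dt\hr$ and $|\dx|\hat m|^{5/2}|\le\frac52|\hat m|^{3/2}|\dx\hat m|$ we also get
\begin{align}\label{eq:gn}
\|\hat m\|_\infty^{5/2}\le C(1+\|\dt\hr\|_2).
\end{align}

\emph{Step 2.} Apply \eqref{eq:pt} to $\rho=\hr(\cdot+\tau)$ with $\tau\le1$. The function $W=\int_t^{t+\tau}\hat m$ satisfies $\dt W=j$, $\dx W=-r$ and $\|W\|_3\le C\tau$. Thus $\|W\|_\infty\le C(\tau+\|r\|_2)$. On $\V_\partial$ we have $|r|+|\dt r|\le C\tau$. For large $C_1$, therefore,
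\[
Y=\tfrac12\|r\|_2^2+[Wr]_{\V_\partial}+C_1\tau^2\simeq\|r\|_2^2+\tau^2,
\]
and
\[
Y'=\IG j\,\dx r+[W\dt r]_{\V_\partial}\le-c\IG d(m,\hat m)+C(1+\|\hat m\|_\infty^3)Y.
\]
By \eqref{eq:r1} and \eqref{eq:gn}, the last coefficient has bounded integrals over unit intervals, and $\int_{t-t_*}^tY\le C\tau^2$. Gronwall's lemma gives
\[
Y(t)+\int_t^{t+1}\!\!\IG d(m,\hat m)\le C\tau^2/t_*.
\]
Letting $\tau\to0$ and using \eqref{eq:gn} proves \eqref{eq:r2}.

\emph{Step 3.} On $(t,t+t_*)$, \eqref{eq:pt} now gives $\|\dx r\|_2^2\le Ct_*^{-1/5}\IG d(m,\hat m)+Ct_*^{-4/5}\|r\|_2^2$. So the norm of $\dt\hr$ in $L^2(t,t+t_*;H^1(\Gamma))$ is at most $Ct_*^{-3/5}$. From $\|f\|_\infty^2\le C\|f\|_2\|f\|_{H^1}$ and \eqref{eq:r1} we obtain $\int_t^{t+t_*}\|\dt\hr\|_{C(\Gamma)}\le Ct_*^{1/5}$. Summation over dyadic intervals gives \eqref{eq:r3}.
\end{proof}

\subsection{A chain rule}

The next lemma does not use the friction law.

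\begin{lemma}\label{lem:chain}
Let $\rho\ge0$ be weakly continuous in $L^\kappa(\Gamma)$ and satisfy \eqref{eq:mass} with $\D\in L^1(0,T)$. Assume that $\rho^{\kappa-1/3}\in L^{3/2}(0,T;W^{1,3/2}(\Gamma))$ and $\rho=\rho_\partial$ on $\V_\partial$. Let $\hr$ be regular. For $b$ in the range of $\hr$, let $\Phi(\rho,b)=\int_b^\rho z(y,b)\,dy$ be of class $C^1$, where $z$ is Lipschitz, $z(b,b)=0$, and $z(\cdot,b)$ is constant on $[0,b_0]$ and on $[b_1,\infty)$ for some $0<b_0<b_1$. Then for all $0\le s<t\le T$,
\[
\IG\Phi(\rho,\hr)\Big|_s^t=\int_s^t\!\!\IG m\,\dx\big(z(\rho,\hr)\big)+\partial_b\Phi(\rho,\hr)\,\dt\hr .
\]
\end{lemma}

\begin{proof}
Take a mesh of size $\delta$ and let $z_\delta=\sum z(\rho_i,\hr(x_i))\phi_i$, where sums run over the nodes outside $\V_\partial$. By \eqref{eq:mass},
\[
\ddt\sum\Phi(\rho_i,\hr(x_i))\IG\phi_i=\IG m\,\dx z_\delta+\sum\partial_b\Phi(\rho_i,\hr(x_i))\,\dt\hr(x_i)\IG\phi_i .
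\]
The two sums converge to the corresponding integrals, since $\rho(t)\in L^1$ and \eqref{eq:r3} holds.

It remains to treat $\IG m\,\dx z_\delta$. Let $I$ be a cell, $I^*$ its union with the adjacent cells, and $\check\rho$ the truncation of $\rho$ to $[b_0,b_1]$. For a.e.\ $t$, the means $\rho_i$ at the ends of $I$ are values of $\rho$ on $I^*$. So is $\rho_\partial$ if $I$ touches $\V_\partial$. Hence
\[
|\dx z_\delta|\le C\delta^{-1}\osc_{I^*}\check\rho+C\|\dx\hr\|_\infty\qquad\text{on }I.
\]
Furthermore,
\[
\big(1+\max_{I^*}\rho\big)^{2/3}\osc_{I^*}\check\rho\le C\osc_{I^*}\rho^{\kappa-1/3}.
\]
This is clear if $\max\rho\le2b_1$ or $\min\rho\ge b_1$. Otherwise the oscillation on the right is at least $c(\max\rho)^{\kappa-1/3}$, and $\kappa-1/3>2/3$. Consequently
\[
\|(1+\rho)^{2/3}\dx z_\delta\|_{3/2}\le C\|\dx\rho^{\kappa-1/3}\|_{3/2}+C\|\dx\hr\|_\infty\in L^{3/2}(0,T).
\]
For a.e.\ $t$ we thus have $z_\delta\rightharpoonup z(\rho,\hr)$ in $W^{1,3/2}$ and $m(t)\in L^3$. Since $m=\rho^{2/3}\cdot\rho^{1/3}w$, the last bound also provides an integrable majorant in time.
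\end{proof}

\subsection{Uniqueness and exponential stability}

\begin{lemma}\label{lem:contr}
Let $\rho$ be a weak solution, $\hr$ a regular solution, and $r=\rho-\hr$. Then $\|r(t)\|_1$ is non-increasing. If $\|r(0)\|_1\le M$, then $\|r(t)\|_1\le C_Me^{-ct}\|r(0)\|_1$. If both solutions are regular, then $\|r(t)\|_2\le Ce^{-ct}\|r(0)\|_2$. Weak solutions are determined by their initial data.
\end{lemma}

\begin{proof}
Let $r_0=\frac12\inf\hr$ and $0<\alpha\le1$. Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(r)=\alpha(\alpha+|r|)^{-2}1_{\{|r|<r_0\}}$. Then $0\le\Phi\le|r|$, and $\Phi\to|r|$ as $\alpha\to0$. With $d=d(m,\hat m)$, Lemma~\ref{lem:chain}, \eqref{eq:pt} and \eqref{eq:r1} give
\[
\ddt\IG\Phi(r)=\IG\Phi''(r)\,j\,\dx r\le\alpha\Big(C-c\int_{|r|<r_0}\frac{d}{(\alpha+|r|)^2}\Big).
\]
Letting $\alpha\to0$ shows that $\|r\|_1$ is non-increasing. Uniqueness follows, because any non-negative datum can be approximated in $L^1$ by data that are admissible with some bound.

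Since $r$ vanishes on $\V_\partial$, the inequalities \eqref{eq:pt}, \eqref{eq:d} and \eqref{eq:r1} yield
\[
\log\Big(1+\frac{\min(r_0,\|r\|_\infty)}{\alpha}\Big)\le C\int_{|r|<r_0}\frac{|\dx r|}{\alpha+|r|}\le C+C\int_{|r|<r_0}\frac{d}{(\alpha+|r|)^2}.
\]
Let $A=\|r(s)\|_1>0$, and take $\alpha=\min(1,A)/L$ with a large constant $L$. As long as $\|r\|_1\ge A/2$, the two displays give $\ddt\IG\Phi(r)\le-\alpha$. Since $\IG\Phi(r(s))\le A$, the norm $\|r\|_1$ is halved within time $L\max(1,A)$. This proves the decay in $L^1$.

If both solutions are regular, then $\ddt\|r\|_2^2+c\IG d\le C\|\hat m\|_\infty^3\|r\|_2^2$, which settles $t\le1$. For $t\ge1$ both fluxes are bounded, so $|\dx r|^2\le C(d+r^2)$. Interpolation gives $\ddt\|r\|_2^2+\|r\|_2^2\le C\|r\|_1^2$, and the decay in $L^2$ follows.
\end{proof}

\section{Trace estimates}\label{sec:4}

\subsection{An entropy with coercive flux}

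\begin{lemma}\label{lem:Q}
Let $R\subset(0,\infty)$ be a compact interval and $\Lambda(b)=3p(b)/(\theta b)$. There is an odd $\psi$ with $\psi''\in C_c(\RR)$ such that
\[
N(U|b)=\eta_\psi(U)-\Lambda(b)\rho u,\qquad Q(U|b)=q_\psi(U)-q_\psi(b,0)-\Lambda(b)\big(\Pi-p(b)\big)
\]
satisfy
\[
Q(U|b)\simeq\eta(U|b),\qquad |N(U|b)|\le C\eta(U|b)
\]
for all $b\in R$ and all states $U$, with constants depending on $R$. Moreover, $\sigma_\psi$ is bounded, even in $u$ and smooth near $(b,0)$, and we have $\sigma_\psi(b,0)=\Lambda(b)$ and $\frac{d}{db}q_\psi(b,0)=\Lambda(b)p'(b)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the cubic moment.} Take first $\psi=\xi^3$. We have $\EE S^2=\theta/\kappa$ and $\EE S^4=3\theta^2/(\kappa(2\kappa-1))$. Put $\beta=2-1/\kappa\in(1,2)$ and $Y=\rho u^2/p$, and define the constant $k_0>0$ by $\Lambda=k_0p^{\beta-1}$. Expanding $q_\psi$ gives
\[
q_\psi=k_0p^\beta\Big(\frac1\beta+(1+\theta)Y+\frac\theta3Y^2\Big)=k_0\Big(\frac{\Pi^\beta}{\beta}+p^\beta\Delta(Y)\Big),
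\]
where $\Delta(Y)=\frac1\beta+(1+\theta)Y+\frac\theta3Y^2-\frac1\beta(1+Y)^\beta$. The two identities at $(b,0)$ follow directly. We have $\Delta(0)=0$ and, with $y=1+Y$,
\[
\Delta'(Y)=1+\frac\theta3-\Big(y^{1-1/\kappa}-\frac{\kappa-1}{3}\,y\Big).
\]
The bracket is largest at $y=(3/\kappa)^\kappa$. Since $\kappa^\kappa\ge e^{\kappa-1}$ and $\theta\le1$, its value there satisfies
\[
3^{\kappa-1}\kappa^{-\kappa}\le(9/e^2)^\theta\le(5/4)^\theta\le1+\theta/4.
\]
Thus $\Delta(Y)\ge\theta Y/12$, and
\[
\frac{Q(U|b)}{k_0}\ge\frac{\Pi^\beta-p(b)^\beta}{\beta}-p(b)^{\beta-1}\big(\Pi-p(b)\big)+\frac{\theta}{12}p^{\beta-1}\rho u^2 .
\]
On a set $\{|u|+\rho^\theta\le L\}$ this gives $Q\ge c_L\big((\Pi-p(b))^2+p^{\beta-1}\rho u^2\big)$. If $\rho$ is below a small threshold, then $\Pi\le p(b)/2$ and $Q$ is bounded away from zero. Above the threshold, $Q$ controls $\rho u^2$ and hence also $(p-p(b))^2$. So $Q\ge c_L\eta(U|b)$ on this set.

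\emph{Step 2: truncation.} Now let $\psi$ be odd and equal to $\xi^3$ on $[-L,L]$, with $\psi'$ non-decreasing on $[0,\infty)$ and constant beyond $2L$. Step~1 still applies where $|u|+\rho^\theta\le L$. Let $A(y,l)$ be the mean of $\psi'$ over $[y-|l|,y+|l|]$. As $\psi$ is odd and $S$ is symmetric,
\[
\eta_\psi=\rho u\,\EE A(\rho^\theta S,u),\qquad q_\psi=\rho u^2\,\EE A(\rho^\theta S,u)+\theta\rho^\kappa\,\EE\big[S^2A(u,\rho^\theta S)\big].
\]
In particular $|\eta_\psi|\le C_L\rho|u|$ and $0\le q_\psi\le C_L\Pi$.

Suppose that $|u|+\rho^\theta\ge L$ and $|S|\ge1/2$. Then at least a quarter of each of the two averaging intervals lies in $\{|\xi|\ge L/4\}$, where $\psi'\ge3L^2/16$. Hence $q_\psi\ge c_1L^2\Pi$, with $c_1$ depending only on $\kappa$. Choose $L>2\max_Rb^\theta$ with $c_1L^2\ge1+\max_R\Lambda$. For these states we obtain
\[
Q\ge\Pi+k_0(1-1/\beta)p(b)^\beta\ge c\,\eta(U|b).
\]
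The upper bounds for $Q$ and $N$ follow from (T).
\end{proof}

\subsection{Relative energy at a fixed position}

Here and in Section~\ref{sec:5}, $U$ is an entropy solution, $\hr$ is regular, and $T$ is fixed. Constants may depend on $T$. The symbol $\lambda(t)$ denotes varying non-negative functions with $\int_0^T\lambda\le C$. We set
\[
\omega(t)=(t+\eps^2)^{-1/5},\qquad D(t)=\IG\rho\,d(w,\hat w),
\]
and note that $c\le\omega\le\eps^{-2/5}$ on $[0,T]$. By $\T(t)$ we denote either $\la\eta(U^e|\hr)\ra$ at a vertex, or the mean of $\eta(U|\hr)$ over a subinterval $I$ of an edge. All estimates are uniform in this choice.

\begin{lemma}\label{lem:trace}
For every $\alpha>0$ and a.e.\ $t\le T$,
\[
\int_0^t\omega\T\le\alpha\int_0^tD+C_\alpha\int_0^t\lambda E+C\eps^{3/5}\big(E(0)+E(t)+\mu([0,t])\big)+C\eps^2 .
\]
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:Q}, with $R$ containing the range of $\hr$, and evaluate $N$, $Q$, $\Lambda$ and $\eta$ at $b=\hr$. Subtract $\Lambda(\hr)$ times the momentum balance from the balance (E2) for $\psi$. This gives, weakly and including the initial and vertex terms,
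\[
\eps\dt N+\dx Q=-\gamma\rho g(w)(\sigma_\psi-\Lambda)-\Lambda'\big(\dx\hr\,(\Pi-p(\hr))+\eps\,\dt\hr\,\rho u\big)-\eps\M^e_\psi/a^e .
\]
Since $P''(\hr)\dx\hr=-\gamma g(\hat w)$, the terms preceding $\M_\psi^e$ add up to $-(G_1+G_2+G_3)$, where
\begin{gather*}
G_1=\gamma\rho\big(g(w)-g(\hat w)\big)(\sigma_\psi-\Lambda),\qquad G_3=\eps\Lambda'\,\dt\hr\,\rho u,\\
G_2=\gamma g(\hat w)\Big(\rho(\sigma_\psi-\Lambda)-\frac{\Lambda'}{P''(\hr)}\big(\Pi-p(\hr)\big)\Big).
\end{gather*}
By (T) we have $\rho(\sigma_\psi-\Lambda)^2\le C\eta$. Then \eqref{eq:d} and Young's inequality give
\[
\omega|G_1|\le\alpha\rho\,d(w,\hat w)+C_\alpha(\omega^2|\hat w|+\omega^3)\,\eta .
\]
The bracket in $G_2$ is even in $u$, and its $\rho$-derivative vanishes at $(\hr,0)$ because $p'=\rho P''$. So (T) gives $\omega|G_2|\le C\omega\hat w^2\eta$. By \eqref{eq:r2}, the coefficients of $\eta$ in both bounds are $O(t^{-3/5})$. Finally, \eqref{eq:el} yields
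\[
\IG\omega|G_3|\le C\omega\|\dt\hr\|_2\,\eps E^{1/2}+C\eps\omega\|\dt\hr\|_\infty E\le\lambda(\eps^2+E),
\]
where we used $\omega\|\dt\hr\|_2\le Ct^{-7/10}$ and \eqref{eq:r3}.

Now test the balance with $\omega(t)\chi(x)$ up to time $t$. For vertex values, take $\chi$ affine with $\chi(0)=-1$ and $\chi(\ell^e)=1$. For an interval, take $\chi(0)=0$ and $\chi'=1/\ell^e-1_I/|I|$. In both cases $|\chi|\le1$, and by Lemma~\ref{lem:Q} the terms with $Q$ are at least $\int_0^t\omega(c\T-CE)$. The terms with $N$ and $\M^e_\psi$ are bounded by
\[
C\eps^{3/5}\big(E(0)+E(t)+\mu([0,t])\big)+C\int_0^t\eps|\omega'|E,
\]
and $\int_0^T\eps|\omega'|\le1$.
\end{proof}

\section{Stability on bounded time intervals}\label{sec:5}

\subsection{Smoothing of the parabolic solution}

Lemma~\ref{lem:reg} gives no bound for $\dt\hat w$ near the zeros of $\hat w$. We therefore average in time. Put
\[
t'=t+\eps^2,\qquad \tau(t)=\tfrac12\eps^{3/2}(t')^{1/4},
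\]
so that $\eps^2/2\le\tau\le t'/2$ and $\dot\tau=\tau/(4t')\le1/8$. Write $f^s(t)=f(t'+s\tau)$. A bar denotes the average over $s$ with a smooth even probability density supported in $(-1,1)$. We define
\[
\tr=\overline{\hr^s},\qquad \tilde m=\overline{(1+s\dot\tau)\hat m^s},\qquad \tilde w=\tilde m/\tr .
\]
For fixed $\eps$ these functions are Lipschitz on $[0,T]\times[0,\ell^e]$. The density $\tr$ is continuous on $\Gamma$, we have $\dt\tr+\dx\tilde m=0$, and $[\tilde w]_{\{v\}}=0$ for $v\in\V_0$.

\begin{lemma}\label{lem:smooth}
On $[0,T]$ we have $|\tr-\rho_\partial|\le C\eps^2$ on $\V_\partial$, and
\[
\|\tr-\hr\|_2\le C\eps,\qquad\|\tilde w\|_3\le C,\qquad\|\tilde w\|_\infty\le C\omega,\qquad\|\dx\tilde w\|_\infty\le\lambda.
\]
There is a function $\Theta\ge d(\tilde w,\hat w)$ with $\int_0^T\!\IG\Theta\le C\eps^2$ and $\|\Theta\|_\infty\le\lambda$ such that the residual $\mathcal R=\eps^2\dt\tilde w+\dx P'(\tr)+\gamma g(\tilde w)$ satisfies
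\[
|y-\tilde w|\,|\mathcal R|\le\alpha\,d(y,\tilde w)+C_\alpha\Theta\qquad\text{for all }y\in\RR,\ \alpha>0.
\]
\end{lemma}

\begin{proof}
The average is even, so $\tr-\rho_\partial=O(\eps^2+\tau^2)$ on $\V_\partial$. By \eqref{eq:r2}, $\|\hr^s(t)-\hr(t)\|_2\le C|\sqrt{t'+s\tau}-\sqrt t|\le C\eps$. The bounds for $\tilde w$ follow from Lemma~\ref{lem:reg} and $|\dx\tilde w|\le C|\dt\tr|+C\omega^3$.

Let
\[
\Theta_1=\sup_{|s|\le1}\Big(d(\hat m^s,\hat m^0)+\omega^3|\hr^s-\hr^0|^2\Big)+\dot\tau^2|\hat m^0|^3\le C\omega^3 .
\]
The supremum is at most $C\tau\int_{t'-\tau}^{t'+\tau}\big(|\dt V(\hat m)|^2+\omega^3|\dt\hr|^2\big)$. On a block $A\le t'\le2A$ we have $\tau\simeq\eps^{3/2}A^{1/4}$, and Lemma~\ref{lem:reg} gives
\begin{align}\label{eq:block}
\iint\Theta_1\le C\tau^2/A\le C\eps^3A^{-1/2}.
\end{align}
Put $z^s=(F'(\tr)/F'(\hr^s))^{1/2}\hat m^s$. The friction law for $\hr$ gives
\[
\dx P'(\tr)+\gamma g(\tilde w)=\gamma\,\overline{g(\tilde w)-g(z^s/\tr)}.
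\]
For bounded $k>0$ we have $d(k\hat m^s,\hat m^0)\le Cd(\hat m^s,\hat m^0)+C(k-1)^2|\hat m^0|^3$. Hence $d(y,\hat m^0)\le C\Theta_1$ for $y=z^s$, for $y=\tr\hat w^0$, and by Jensen's inequality for $y=\tilde m$. It follows that $d(\tilde w,z^s/\tr)+d(\tilde w,\hat w^0)\le C\Theta_1$. By \eqref{eq:d}, this part of $\mathcal R$ obeys the asserted bound with $\Theta_1$.

Both $\tr$ and $\tilde m$ are time averages with kernels of unit mass whose $t$-derivatives are $O(\tau^{-2})$. Therefore
\[
|\dt\tilde w|\le C\tau^{-1}\sup_s\big(|\hat m^s-\hat m^0|+\omega|\hr^s-\hr^0|\big)\le C\tau^{-1}\Theta_1^{1/3}.
\]
Young's inequality gives $\eps^2|\dt\tilde w|\,|y-\tilde w|\le\alpha\,d(y,\tilde w)+C_\alpha\Theta_2$, where $\Theta_2=\eps^3\tau^{-3/2}\Theta_1^{1/2}\le C\omega^{3/2}$. By \eqref{eq:block} and the Cauchy--Schwarz inequality, the integral of $\Theta_2$ over the block is at most $C\eps^3\tau^{-1/2}\le C\eps^{9/4}A^{-1/8}$.

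Lastly, let $\Theta_3=d(\hat w(t),\hat w(t'))\le Ct^{-3/5}$. By Lemma~\ref{lem:reg}, its integral over $t\le\eps^2$ is at most $C\eps^2$, and its integral over $A\le t\le2A$ is at most $C\eps^4/A$ if $A\ge\eps^2$.

Summing over $A=2^k\eps^2$, $k\ge0$, gives $C\eps^2$ in all three cases. We take $\Theta=C(\Theta_1+\Theta_2+\Theta_3)$.
\end{proof}

\subsection{Stability estimate}

\begin{theorem}\label{thm:fin}
Let \emph{(A1)--(A2)} hold and $T>0$. There are $\eps_T,C_T>0$ such that every regular solution and every entropy solution with $\eps\le\eps_T$ satisfy
\[
\esssup_{(0,T)}E+\mu([0,T))+\int_0^T(D+\T)\le C_T\big(E(0)+\eps^2\big).
\]
\end{theorem}

\begin{proof}
Let $\tilde E=\IG\eps^2\rho(w-\tilde w)^2/2+P(\rho|\tr)$ and $\tilde D=\IG\gamma\rho\,d(w,\tilde w)$. By \eqref{eq:el} and Lemma~\ref{lem:smooth}, we have $\eps^2\IG\rho\tilde w^2\le C\eps^2+C\IG P(\rho|\tr)$, and
\begin{align}\label{eq:eq}
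\tilde E+\eps^2\simeq E+\eps^2,\qquad D\le C\tilde D+C\IG\rho\Theta,\qquad \IG\rho\Theta\le C\IG\Theta+\lambda\tilde E .
\end{align}
We combine (E3) with the momentum balance tested by $\tilde w$ and the mass balance tested by $\eps^2\tilde w^2/2-P'(\tr)$. Using $\dt\tr+\dx\tilde m=0$ and conservation of mass on $\V_0$, we find for a.e.\ $t$
\[
\tilde E(t)+\mu([0,t])+\int_0^t\tilde D\le\tilde E(0)+\int_0^t(i)+(ii)+(iii),
\]
where
\begin{align*}
(i)&=-\IG\rho(w-\tilde w)\mathcal R,\qquad (ii)=-\IG\big(\eps^2\rho w(w-\tilde w)+p(\rho|\tr)\big)\dx\tilde w,\\
(iii)&=\big[\la\Pi-p(\tr)\ra\tilde w\big]_\V-\tfrac12\eps^2\big[\la m\ra\tilde w^2\big]_\V+\big[\la m\ra(P'(\tr)-P'(\rho_\partial))\big]_{\V_\partial}.
\end{align*}
Lemma~\ref{lem:smooth} gives $(i)\le\frac12\tilde D+C\IG\rho\Theta$ and $(ii)\le\lambda(\tilde E+\eps^2)$.

Let $\T_\V$ be the sum of all vertex values of $\T$. At $v\in\V_0$ we have $[\tilde w]_{\{v\}}=0$, so in the first term of $(iii)$ we may replace $p(\tr)$ by the pressure in one of the adjacent pipes. By \eqref{eq:c1} and \eqref{eq:c2}, this term is at most $C\omega(\T_\V+\eps^2)$. The other two terms are at most $C\eps\omega^2\sum\la\rho|u|\ra\le C\eps\omega^2(\T_\V^{1/2}+\T_\V)$. Thus
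\[
(iii)\le C\omega\T_\V+C\eps^2\omega^3 .
\]
We insert Lemma~\ref{lem:trace} and use \eqref{eq:eq}. For small $\alpha$ and $\eps$, the terms with $\tilde D$, $\tilde E(t)$ and $\mu$ can be absorbed on the left. This leaves
\[
\tilde E(t)+\mu([0,t])+\int_0^t\tilde D\le C\big(E(0)+\eps^2\big)+\int_0^t\lambda\tilde E .
\]
Gronwall's lemma, \eqref{eq:eq} and another application of Lemma~\ref{lem:trace} finish the proof.
\end{proof}

\section{The parabolic limit for general data}\label{sec:6}

\subsection{Oscillations of the density}

We call a node of a mesh \emph{inner} if $\operatorname{supp}\phi_i$ contains no vertex. The supports belonging to the other nodes have total length $O(\delta)$.

\begin{lemma}\label{lem:osc}
Let $U$ be an entropy solution with $\esssup_{(0,T)}\HH+\int_0^T\D\le M$. Let $(\hr,\hat w)$ be regular or identically zero. Put $r=\rho-\hr$, $\pi=p(\rho)-p(\hr)$ and $f=\gamma(\rho g(w)-\hr g(\hat w))$. Then, with constants depending on $M$ and $T$,
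\[
\sum_{i\text{ inner}}\int_0^T\!\!\IG\phi_i\,\pi\,(r-r_i)\le C\Big(\eps+\int_0^T\|f\|_1\Big)\esssup_{(0,T)}\max_i\IG\phi_i|r|+C_\delta\eps^2 .
\]
\end{lemma}

\begin{proof}
Fix an inner node and write $\phi=\phi_i$. Let $\zeta_\alpha$ be an even mollifier of small width $\alpha$, with primitive $Z_\alpha$, and set
\[
k(x,y)=\phi(y)\Big(Z_\alpha(x-y)-\frac{(Z_\alpha*\phi)(x)}{\int\phi}\Big).
\]
Then $|k|\le\phi(y)$, and $k$ vanishes unless $x$ is within distance $\alpha$ of $\operatorname{supp}\phi$. From $\dt r+\dx j=0$ and $\eps^2\dt m+\dx(\eps^2\rho w^2+\pi)=-f$ we get
\begin{align*}
\iint\dx k\,\pi(x)r(y)={}&\eps^2\ddt\iint k\,m(x)r(y)+\iint k\,f(x)r(y)\\
&-\eps^2\iint\dx k\,(\rho w^2)(x)\,r(y)+\partial_yk\,m(x)j(y).
\end{align*}
We integrate in time and sum over $i$. As $\eps\|m\|_1\le C$, the first two terms on the right give the first term of the asserted bound.

Both $\dx k$ and $-\partial_yk$ differ from $k_1=\frac12(\phi(x)+\phi(y))\zeta_\alpha(x-y)$ by at most $C_\delta$, uniformly in $\alpha$. These differences contribute at most $C_\delta\eps^2$. Since $k_1$ is symmetric, the remaining part of the last line equals
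\[
-\eps^2\iint k_1\Big(\tfrac12\rho(x)\rho(y)\big(w(x)-w(y)\big)^2-(\rho w^2)(x)\hr(y)+m(x)\hat m(y)\Big),
\]
whose time integral is at most $C\eps^2$. Finally let $\alpha\to0$. On the left, Fatou's lemma applies to the non-negative part $\phi(y)\zeta_\alpha(x-y)p(\rho(x))\rho(y)$, and all other parts converge.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{thm:limit}
Let \emph{(A1)--(A2)} hold. Let $U_n$ be entropy solutions with $\eps_n\to0$, bounded initial energies, and $\rho_n(0)\rightharpoonup\rho_0$ in $L^\kappa(\Gamma)$. Then \eqref{eq:par} has a unique weak solution $(\rho,w)$ with initial datum $\rho_0$, and for all $0<t_0<T$,
\[
\rho_n\to\rho\quad\text{in }L^\kappa((0,T)\times\Gamma),\qquad \rho_n^{1/3}w_n\to\rho^{1/3}w\quad\text{in }L^3((t_0,T)\times\Gamma).
\]
\end{theorem}

\begin{proof}
By the uniqueness in Lemma~\ref{lem:contr}, we may pass to subsequences. Fix any regular solution $\hr$. Theorem~\ref{thm:fin} bounds $\HH_n$, $\int\D_n$, $\mu_n$ and $\int\T_n$ on $(0,T)$. In particular $\rho_nu_n^2\to0$ in $L^1$.

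\emph{Step 1: compactness.} Lemma~\ref{lem:osc} with the zero reference gives
\[
\sum_{i\text{ inner}}\int_0^T\!\!\IG\phi_i|\rho_n-\rho_{n,i}|^{\kappa+1}\le C\delta^{1-1/\kappa}+C_\delta\eps_n^2 .
\]
For the other nodes, $\iint\phi_i\rho_n^\kappa\le C\delta$ by the bound on $\T_n$. The means $\rho_{n,i}$ at inner nodes are equicontinuous in time by \eqref{eq:1}. Hence a subsequence of $\rho_n$ converges in $L^\kappa((0,T)\times\Gamma)$ to some $\rho$.

Let $Y_n=\rho_n^{1/3}w_n\rightharpoonup Y$ in $L^3$ and $g(Y_n)\rightharpoonup Z$ in $L^{3/2}$. Define $w$ by $\rho^{1/3}w=Y_*:=Y1_{\{\rho>0\}}$. Then $m_n\rightharpoonup\rho w$ in $L^1$, equation \eqref{eq:mass} holds with datum $\rho_0$, and $\dx p(\rho)=-\gamma\rho^{1/3}Z$ on each edge.

\emph{Step 2: the vertices.} Let $\psi=\xi$, or let $\psi$ be as in Lemma~\ref{lem:Q} with $R=[1/k,k]$. Multiply (E2) by $\eps_n$. We have $q_\psi(U_n)\to q_\psi(\rho,0)$ in $L^1$, and the friction terms are weakly compact in $L^1$. It follows that
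\[
\la q_\psi(U^e)\ra_n\to q_\psi(\rho^e(\cdot,v),0)\qquad\text{in distributions on }(0,T).
\]
Let $\varkappa$ be a weak limit of the measures $\la\rho^e|u^e|^2\ra_n\,dt$. From $\rho u^2\le\Pi$ and $\rho u^2\le C_kQ(U|b)$ we deduce
\[
\varkappa\le p(\rho^e(t,v))\,dt,\qquad \varkappa\le C_kP(\rho^e(t,v)|b)\,dt\quad\text{for all rational }b\in[1/k,k].
\]
Thus $\varkappa$ has a density, and this density vanishes almost everywhere. Now \eqref{eq:c1}--\eqref{eq:c2} show that $\rho(t)$ is continuous at $\V_0$ and equals $\rho_\partial$ on $\V_\partial$. As $|\dx\rho^{\kappa-1/3}|\le C|Z|$, Lemma~\ref{lem:chain} applies to $\rho$.

\emph{Step 3: the friction law.} Use Lemma~\ref{lem:chain} with $z(\rho,b)=P'(\check\rho)-P'(b)$, where $\check\rho$ is the truncation of $\rho$ to $[1/k,k]$, and let $k\to\infty$. This gives
\begin{align}\label{eq:id}
\ddt\IG P(\rho|\hr)+\IG\gamma Y_*Z=-\IG m\,\dx P'(\hr)-\IG(\rho-\hr)\,\dt P'(\hr).
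\end{align}
On the other hand, (E3) and the mass balance tested with $P'(\hr)$ give
\begin{align}\label{eq:ineq}
\ddt E_n+\IG\gamma|Y_n|^3\le-\IG m_n\dx P'(\hr)-\IG(\rho_n-\hr)\,\dt P'(\hr).
\end{align}
Since $E_n\to\IG P(\rho|\hr)$ in $L^1(0,T)$, we obtain $\limsup\iint\zeta\gamma|Y_n|^3\le\iint\zeta\gamma Y_*Z$ for every $0\le\zeta\in C_c^1(0,T)$. Expanding $d(Y_n,Y_*)$ and using $g(Y_*)Y=g(Y_*)Y_*$ shows that $\iint\zeta\gamma\,d(Y_n,Y_*)\to0$. Hence $Y_n\to Y_*$ in $L^3$, locally in $(0,T)$, and $Z=g(Y_*)$. So $\dx p(\rho)=-\gamma\rho g(w)$. As $T$ was arbitrary, the theorem follows.
\end{proof}

\section{An estimate uniform in time}\label{sec:7}

\subsection{Reduction of small errors}

The states $\hr(s)$, $s\ge0$, of a regular solution are admissible for the shifted boundary data, with a common bound. The same holds for small Lipschitz perturbations of them that vanish on $\V_\partial$. We use the preceding results with this larger bound. Their constants are then independent of the starting time.

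\begin{lemma}\label{lem:half}
There are $T_1,E_1,\eps_1,C_1>0$ such that $E(0)\le E_1$ and $\eps\le\eps_1$ imply
\[
E(t)\le\tfrac12E(0)+C_1\eps^2\qquad\text{for a.e. }t\in(T_1,T_1+1).
\]
\end{lemma}

\begin{proof}
Let $X=E(0)+\eps^2\le\delta^4$, where $\delta$ is a small mesh size to be chosen. We first work on $(0,1)$, in the notation of Lemma~\ref{lem:osc}. Theorem~\ref{thm:fin}, \eqref{eq:el} and \eqref{eq:d} give
\[
E\le CX,\qquad \int_0^1\|f\|_1\le C\sqrt X,\qquad \int_0^1\!\!\IG\rho u^2\le C\eps^2 .
\]
Let $E^i(t)$ be the integral of $\eta(U|\hr)$ over $\operatorname{supp}\phi_i$. Since $E^i\le C\delta$, we have $\IG\phi_i|r|\le C(\delta E^i)^{1/2}$. So $r_*=\sum_{i\text{ inner}}r_i\phi_i$ vanishes at the vertices and satisfies
\[
\|r_*\|_2^2\le CX,\qquad\|r_*\|_{W^{1,\infty}}\le C\delta^{-3/2}X^{1/2}\le C\delta^{1/2}.
\]

The right-hand side in Lemma~\ref{lem:osc} is at most $C\delta^{1/2}X+C_\delta\eps^2$. On the left we replace $\pi$ by $p(\rho)-p(\hr+r_i)$. The function $\hr(t)$ is uniformly H\"older continuous with exponent $1/3$, so $p(\hr+r_i)-p(\hr)$ oscillates by at most $C\delta^{1/3}|r_i|$ on $\operatorname{supp}\phi_i$. As $\IG\phi_i(r-r_i)=0$, the replacement costs at most $C\delta^{1/3}E^i$. By \eqref{eq:el},
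\[
\sum_{i\text{ inner}}\int_0^1\!\!\IG\phi_i\Psi(r-r_i)\le C\delta^{1/3}X+C_\delta\eps^2 .
\]
For the other nodes, the bound on $\T$ gives $\int_0^1\!\IG\phi_i\Psi(r)\le C\delta X$. Convexity of $\Psi$ and $\sum\phi_i=1$ now yield
\[
\int_0^1\!\!\IG\eta(U|\hr+r_*)\le C\delta^{1/3}X+C_\delta\eps^2 .
\]

Choose $s\in(0,1)$ at which $U$ can be restarted, the bounds for $r_*$ hold, and the inner integral is at most twice the right-hand side. Let $\rho^\circ$ be the regular solution starting at time $s$ from $\hr(s)+r_*(s)$. We compare $U$ with $\rho^\circ$ by Theorem~\ref{thm:fin}, and $\rho^\circ$ with $\hr$ by Lemma~\ref{lem:contr}. For $T_1\ge1$, small $\eps$ and a.e.\ $t\in(T_1,T_1+1)$, this gives
\[
E(t)\le C\IG\eta(U|\rho^\circ)+C\|\rho^\circ-\hr\|_2^2\le C_{T_1}\big(\delta^{1/3}X+C_\delta\eps^2\big)+Ce^{-cT_1}X.
\]
Choose first $T_1$ and then $\delta$ so that the total coefficient of $X$ is at most $1/2$. Then choose $E_1$ and $\eps_1$ small, with $E_1+\eps_1^2\le\delta^4$.
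\end{proof}

\subsection{The main estimate}

\begin{theorem}\label{thm:main}
Let \emph{(A1)--(A2)} hold. There is $c>0$, and for every $M$ there are $C_M$ and $\eps_0=\eps_0(M,\rho_\partial)>0$, with the following property. Let $(\hr,\hat w)$ be the weak solution of \eqref{eq:par} for an initial density that is admissible with bound $B$. Let $U$ be any entropy solution with $\eps\le\eps_0$ and $E(0)\le M$. Then for $t=0$ and for a.e.\ $t>0$,
\[
E(t)+\int_t^{t+1}\!\!\IG\rho|w-\hat w|^3+\mu([t,t+1))\le C_M\big(e^{-ct}E(0)+\eps^2\big).
\]
\end{theorem}

\begin{proof}
Suppose first that $E(0)\le E_1$, and let $\eps$ be so small that $2C_1\eps^2\le E_1$. We iterate Lemma~\ref{lem:half} and use Theorem~\ref{thm:fin} between the restart times. This gives $E(t)\le C(e^{-ct}E(0)+\eps^2)$.

For general $M$, we claim that there is $T_M$ such that, for small $\eps$, we have $E<E_1$ on a subset of $(T_M,2T_M)$ of positive measure. Fix one regular solution $\rho^\circ$. Let $\rho$ be any limit, as in Theorem~\ref{thm:limit}, of entropy solutions with $E(0)\le M$. By Lemma~\ref{lem:contr}, $\|\rho(t)-\rho^\circ(t)\|_1\le C_Me^{-ct}$. In particular $\|m\|_1\le C_M\D^{1/3}$. Identity \eqref{eq:id} with reference $\rho^\circ$ and Lemma~\ref{lem:reg} then give $\int_0^{2T}\D\le C_MT$ for $T\ge1$.

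So $\D\le C_M$ on a subset of $(T,2T)$ of positive measure. At these times $\rho^{\kappa-1/3}$ is bounded in $W^{1,3/2}(\Gamma)$. Hence $\rho\le C_M$ and
\[
\IG P(\rho|\rho^\circ)\le C_M\|\rho-\rho^\circ\|_1\le C_Me^{-cT}.
\]
Moreover, Lemma~\ref{lem:contr} gives $E(t)\le C\IG\eta(U|\rho^\circ)+Ce^{-ct}$ for every regular $\hr$. Fix $T=T_M$ so large that these two bounds combine to less than $E_1/2$. If the claim failed along a sequence $\eps_n\to0$, then Theorem~\ref{thm:limit} would give a subsequence with $\IG\eta(U_n|\rho^\circ)\to\IG P(\rho|\rho^\circ)$ for a.e.\ $t$. This is a contradiction.

We now use Theorem~\ref{thm:fin} up to time $2T_M$, and the first case from a restart time with $E<E_1$. This proves the bound for $E(t)$. The other two terms are bounded by Theorem~\ref{thm:fin}, restarted at time $t$.
\end{proof}

\begin{remark}
If $\rho(0)=\hr(0)$ and $w(0)$ is bounded in $L^2$, then $\|\rho(t)-\hr(t)\|_{\min(\kappa,2)}\le C\eps$ for all $t\ge0$. The energy dissipated in shocks is then $O(\eps^2)$ per unit time. We do not claim that entropy solutions are unique, but any two with such data stay within $O(\eps)$ of each other in this norm for all time.
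\end{remark}

\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
Let $\Gamma=(0,\pi)$, $a=\gamma=1$, and $\rho_\partial=1$ at both ends. For $1/\eps\in\mathbb N$, let $w(0)=0$ and $\rho(0)=\hr(0)=1+\alpha\eps\sin(x/\eps)$. If $\alpha>0$ is a small enough constant, then every entropy solution satisfies $\esssup_{(0,1)}\|\rho-\hr\|_1\ge\alpha\eps$.
\end{proposition}

\begin{proof}
Let $A(t)=\int(\rho-1)\sin(x/\eps)\,dx$, and define $\hat A$ in the same way with $\hr$. Then $A(0)=\pi\alpha\eps/2$. The energy balances \eqref{eq:id} and \eqref{eq:ineq} relative to the constant solution $1$ give
\[
\IG\eta(U(t)|1)\le C\alpha^2\eps^2,\qquad\int_0^\infty\|\dx\hr\|_{3/2}^{3/2}\le C\alpha^2\eps^2 .
\]
By \eqref{eq:1}, $|A'|\le\eps^{-2}\|\rho u\|_1\le C\alpha/\eps$. So $A\ge(\pi/2-C\alpha^{1/4})\alpha\eps$ on the interval $(0,\alpha^{1/4}\eps^2)$. On at least half of this interval we have $\|\dx\hr\|_{3/2}^{3/2}\le C\alpha^{7/4}$, and integration by parts gives $|\hat A|\le C\alpha^{7/6}\eps$. For small $\alpha$ it follows that $A-\hat A\ge\alpha\eps$ at these times.
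\end{proof}

These data are bounded in $W^{1,\infty}$ and have $E(0)=0$, so $\eps^2$ cannot be replaced by $o(\eps^2)$ in Theorem~\ref{thm:main}. The example uses an initial layer. It does not exclude better rates for the density at later times or for smoother data.

\section{Summary}

For polytropic gases in horizontal pipes, the friction-dominated model is the limit of all entropy solutions of bounded initial energy, on every finite network with a prescribed boundary pressure. The limit does not depend on which coupling in the class of Definition~\ref{def:ent} is used. For positive initial densities of finite dissipation, the rate $\eps^2$ of \cite{EG} holds without hypotheses on the solutions, is uniform in time, and is optimal. Our proofs do not cover the isothermal law $\kappa=1$, gravity, or prescribed non-zero mass flows at the boundary.

\appendix
\section{Existence of entropy solutions}

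We prove Proposition~\ref{prop:ex}. After rescaling $t$ and $\gamma$ we may take $\eps=1$. Let $\Sigma_L=\{|u|+\rho^\theta\le L\}$. We use two known facts.
\begin{itemize}
\item[(F1)] For data on $\RR$ with values in $\Sigma_L$, there is a weak solution with values in $\Sigma_L$ that satisfies the entropy inequalities, including the initial term, for all convex $\psi$. For $\gamma=0$ see \cite{DiP2,LPT,LPS}. The vanishing viscosity proof applies equally for $\gamma>0$, since the friction term is bounded on $\Sigma_L$ and points into it.
\item[(F2)] Let $\rho_n^{\kappa+1}+\rho_n|u_n|^3$ be bounded in $L^1_{loc}$, and let $\dt\eta_\psi(U_n)+\dx q_\psi(U_n)$ be precompact in $H^{-1}_{loc}$ for all $\psi\in C^2_c$. Then a subsequence of $(\rho_n,\rho_nu_n)$ converges almost everywhere. See \cite[Sections~5--7]{CP}, which extends \cite{LW}.
\end{itemize}

\subsection{The state at a pipe end}

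Consider a pipe $x>0$. For $H\ge0$ define $\rho_H$ by $P'(\rho_H)=H$. If $h(U)=H$ and $|u|\le\theta\rho^\theta$, then $\rho\le\rho_H\le C\rho$, and therefore
\begin{align}\label{eq:bern}
0\le p(\rho_H)-p(\rho)\le\tfrac12\rho_Hu^2\le K_0\rho u^2 .
\end{align}

\begin{lemma}\label{lem:rp}
For every state $\bar U$ and every $H\ge0$ there is a state $U^*$ such that the frictionless Riemann problem with left state $U^*$ and right state $\bar U$ has no wave of negative speed, and:
\begin{itemize}
\item[(a)] $m^*$ is continuous in $H$, with $m^*\le0$ for $H=0$ and $m^*\ge0$ for $H\ge C\Pi(\bar U)^{1-1/\kappa}$;
\item[(b)] either $h(U^*)=H$ and $|u^*|\le\theta(\rho^*)^\theta$, or the flow is choked, meaning that $h(U^*)\ge H$, $u^*\le-\theta(\rho^*)^\theta$, and $U^*\in\Sigma_L$ whenever $\bar U\in\Sigma_L$;
\item[(c)] $|p(\rho^*)-p(\rho_H)|\le K_0\rho^*|u^*|^2$;
\item[(d)] $\bar\rho\le C\rho^*$ or $\bar\rho^\theta\le2|\bar u|$.
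\end{itemize}
\end{lemma}

\begin{proof}
Let $U_H$ be the state with $h=H$ and $u=\theta\rho^\theta$. If $\bar\rho=0$, take $U^*=U_H$. Otherwise let $W(y)=(y,\mathsf u(y))$, $y\ge0$, be the left states joined to $\bar U$ by a $2$-wave:
\[
\mathsf u(y)=\begin{cases}\bar u+y^\theta-\bar\rho^\theta,&y\le\bar\rho,\\ \bar u+\big((p(y)-p(\bar\rho))(1/\bar\rho-1/y)\big)^{1/2},&y\ge\bar\rho.\end{cases}
\]
The smallest speed $s(y)$ of this wave is continuous and increasing, and $s\le\mathsf u+\theta y^\theta$. Let $y_1=\min\{y\ge0:s(y)\ge0\}$.

The function $h(W(y))$ increases strictly for $y>y_1$. This is clear where $\mathsf u\ge0$. On the rarefaction part, $h'=\theta y^{\theta-1}s$. On the shock part with $\mathsf u<0$, the jump conditions give $m'\ge s$ and $\Pi'=2sm'-s^2$, so that $yh'=\Pi'-\mathsf um'>0$.

We distinguish three cases.
\begin{itemize}
\item[1.] If $y_1>0$ and $H\le h(W(y_1))$, the flow is choked. For $y_1\le\bar\rho$ take the sonic state $U^*=W(y_1)$. For $y_1>\bar\rho$ take $U^*=\bar U$. This state is joined to $W(y_1)$ by a stationary shock, so it has the same $m$ and $\Pi$ and a larger $h$.
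\item[2.] Otherwise, if $h(W(y))=H$ for some $y\ge y_1$ with $\mathsf u(y)\le\theta y^\theta$, take $U^*=W(y)$.
\item[3.] In all remaining cases take $U^*=U_H$. Then $\mathsf u(\rho^*)\ge u^*$, so the $1$-wave is a rarefaction starting with speed zero.
\end{itemize}
The values of $m^*$ agree at the transitions between the cases. Also $\mathsf u(y)\ge0$ once $y\ge2\bar\rho$ and $p(y)\ge2\Pi(\bar U)$. This gives (a), and (b) holds by construction. In case~1 we have $p(\rho_H)\le Cp(y_1)\le C\Pi(U^*)\le C\rho^*|u^*|^2$, which together with \eqref{eq:bern} gives (c). If $\bar u<\bar\rho^\theta/2$, then $y_1^\theta\ge\bar\rho^\theta/4$. Since $\rho^*\ge\min(y_1,\bar\rho)$, this gives (d).
\end{proof}

\subsection{Approximate solutions}

Fix a small $\delta$, and replace $U_0$ by vacuum where it lies outside $\Sigma_{1/\delta}$. We choose a large $L=L(\delta)$ and then a much smaller time step $\tau$. The \emph{end cells} are the intervals of length $\delta$ at the ends of the pipes. At each time $t_k=k\tau\le1/\delta$ we do the following.
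\begin{itemize}
\item Replace $(\rho,\rho u)$ on each end cell by its mean, which defines a state $\bar U$. This preserves $\Sigma_L$ and does not increase any convex entropy.
\item On $\V_\partial$ put $H=P'(\rho_\partial(t_k))$. At each $v\in\V_0$ use (a) to choose one $H\le C\max_e\Pi(\bar U^e)^{1-1/\kappa}$ for which the states $U^*$ conserve mass.
\item Extend the data on each pipe to $\RR$ by the states $\bar U$, and evolve by (F1) for time $\tau$. Within distance $C_L\tau$ of each vertex, replace the result by the Riemann solution of Lemma~\ref{lem:rp}.
\end{itemize}
On $\Sigma_L$ the relative energy flux is at most $C_L$ times the relative energy, and $g$ is monotone. By the local relative energy inequality, the solution from (F1) is therefore constant in $x$ on the end cell, except within distance $C_L\tau$ of its inner end. The constant is $\bar U+O_L(\tau)$. So each step causes an error $O_{L,\psi}(\tau^2)$ in the balance of $\eta_\psi$. For $\tau$ small enough, the accumulated errors tend to zero as $\delta\to0$ for every $\psi$ with bounded $\psi''$. The same holds for the error from freezing $\rho_\partial$. We omit these errors below.

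Take the states $U^*$ as traces, and use test functions that are independent of $x$ on the end cells. Then $\M^e_\psi$ is given by a measure that is linear in $\psi$ and non-negative for convex $\psi$. Let $\mu_\delta$ be the time marginal of the sum of these measures for $\psi=\xi^2/2$. This gives (E2), for all $\psi$ with bounded $\psi''$. Property (c) gives (E1). By (b) we have $m^*h(U^*)\le m^*H$, which gives (E3).

Subtract from (E3) the mass balance tested with a Lipschitz extension of $P'(\rho_\partial)$ that is constant in $x$ near the vertices. Gronwall's lemma bounds $\HH$, $\int\D$ and $\mu_\delta$ on $[0,T]$, independently of $\delta$ and $L$. In particular $\Pi(\bar U)$ and $H$ are bounded in terms of $\delta$ alone. By (b), all states $U^*$ lie in $\Sigma_L$ if $L(\delta)$ is large. Riemann solutions preserve $\Sigma_L$, so the construction continues up to time $1/\delta$.

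\subsection{Passage to the limit}

The proof of Lemma~\ref{lem:osc} uses only the equations in the interior of the pipes. With a fixed mesh and zero reference, it bounds $\iint\rho^{\kappa+1}$ away from the vertices.

For $\psi=\xi|\xi|/2$ we have, by \cite[Section~2]{CP},
\[
|\eta_\psi|\le C\Pi,\qquad q_\psi\simeq\rho|u|^3+\rho^{\kappa+\theta},\qquad|\sigma_\psi|\le|u|+\rho^\theta .
\]
Let $A$ be the sum of $\int_0^Tq_\psi(U^*)\,dt$ over all pipe ends, plus the essential supremum of $\int_0^Tq_\psi(U(t,x))\,dt$ over $x$ outside the end cells. Since $\theta\le1$, the integral of $q_\psi$ over the middle third of each pipe is already bounded. Piecewise linear test functions, as in Lemma~\ref{lem:trace}, compare $A$ with this integral and give
\[
A\le C+C\iint\rho u^2(|u|+\rho^\theta)\le C+C\Big(\iint\rho^{\kappa+\theta}\Big)^{1/3}.
\]
On the end cells, (d) gives $\bar\rho^{\kappa+\theta}\le Cq_\psi(U^*)+C\bar\rho|\bar u|^3$. Thus $\iint\rho^{\kappa+\theta}\le C(1+A)$, and $A\le C$.

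For $\psi\in C_c^2$ we have $|\eta_\psi|+|q_\psi|\le C_\psi\rho$ by \cite[Lemma~2.1]{CP}, and $\dt\eta_\psi+\dx q_\psi$ is locally bounded as a measure. By Murat's lemma and (F2), a subsequence of $(\rho,\rho u)$ converges almost everywhere as $\delta\to0$. The bound on $\iint(\rho|u|^3+\rho^{\kappa+\theta})$ makes all interior terms in (E2) and (E3) equi-integrable for $\psi''\in C_c$, so they converge. We may also assume that $\mu_\delta\rightharpoonup\mu$.

In the variables $(\rho,\rho^{1/3}u)$, the bound $A\le C$ shows that the tuples of states $U^*$ generate Young measures $\nu^v_t$. The functions $m$, $p$, $\rho u^2$ and $q_\psi$ with $\psi''\in C_c$ are continuous in these variables, vanish for $\rho=0$, and are equi-integrable along the sequence. Hence the vertex terms converge. The conditions \eqref{eq:c1}--\eqref{eq:c2} are closed and pass to the limit. By (b), so does the enthalpy coupling on the open set of strictly subsonic tuples. Finally, the restriction to test functions that are constant near the vertices is removed by approximation. \qed

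\end{document}
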